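# A short proof of the Soergel–Williamson categorification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that indecomposable singular Soergel bimodules are classified by double cosets and categorify the Schur algebroid. We work under Williamson's original hypotheses. Soergel's theorem for ordinary Soergel bimodules is not assumed: it is a special case. The main tool is one explicit short exact sequence, which describes the support filtration of $N\otimes_{R^s}R$ in terms of that of $N$.

## 1. Introduction

### 1.1. Setting

Let $(W,S)$ be a Coxeter system with $S$ finite and set of reflections $T$. Let $k$ be an infinite field of characteristic $\neq2$. Let $V$ be a finite-dimensional *reflection faithful* representation of $W$ over $k$: it is faithful, and $V^w$ is a hyperplane exactly when $w\in T$. For $t\in T$ choose an equation $\alpha_t\in V^*$ of $V^t$.

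Put $R=\operatorname{Sym}(V^*)$, with $V^*$ in degree $2$, and let $Q$ be its fraction field. Modules are graded, $M[n]^i=M^{n+i}$, and $\operatorname{Hom}$ includes maps of all degrees. A free module with basis in degrees $n_i$ has graded rank $\operatorname{grk}=\sum v^{n_i}$.

The letters $I,J,K,L$ denote *finitary* subsets of $S$, that is, subsets generating finite subgroups. Let $w_I$ be the longest element of $W_I$, and put
$$R^I=R^{W_I},\qquad \ell_I=\ell(w_I),\qquad P_I=\sum_{w\in W_I}v^{2\ell(w)},\qquad \pi_I=v^{-\ell_I}P_I .$$
As in [Wi] we make the following assumption, which is automatic in characteristic $0$.

**(F)** For each finitary $I$, the $R^I$-module $R$ is free of graded rank $P_I$.

The category $\mathcal B^{I,J}$ of *singular Soergel bimodules* consists of the direct summands of finite sums of shifts of the $(R^I,R^J)$-bimodules
$$R^{I_1}\otimes_{R^{J_1}}R^{I_2}\otimes_{R^{J_2}}\cdots\otimes_{R^{J_{n-1}}}R^{I_n},\qquad I=I_1\subset J_1\supset I_2\subset\cdots\supset I_n=J, \tag{1}$$
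where all the subsets are finitary.

A double coset $p\in W_I\backslash W/W_J$ has a shortest element $p_-$ and a longest element $p_+$. We write $q\le p$ if $q_-\le p_-$. Let $\mathrm{Gr}_p\subset V/W_I\times V/W_J$ be the image of $\mathrm{Gr}_x=\{(x\lambda,\lambda):\lambda\in V\}$, for any $x\in p$. For a set $A$ of double cosets, $\Gamma_AM$ is the submodule of elements of $M$ supported on $\bigcup_{p\in A}\mathrm{Gr}_p$.

Given $p$, put $K=I\cap p_-Jp_-^{-1}$. The *standard bimodule* $R_p$ is $R^K$, with $f\in R^I$ acting as multiplication by $f$, and $g\in R^J$ as multiplication by $p_-(g)$. Set
$$\nabla_p=R_p[\ell(p_+)-\ell_J],\qquad \Delta_p=\nabla_p[-2\ell(p_-)],\qquad DM=\operatorname{Hom}_{R^I}(M,R^I).$$

The Hecke algebra $\mathcal H$ over $\mathbb Z[v^{\pm1}]$ has standard basis $H_x$, with $H_s^2=(v^{-1}-v)H_s+1$. It carries the bar involution $\bar v=v^{-1}$, $\overline{H_x}=H_{x^{-1}}^{-1}$. Put
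$$H_p=\sum_{x\in p}v^{\ell(p_+)-\ell(x)}H_x,\qquad b_I=\sum_{x\in W_I}v^{\ell_I-\ell(x)}H_x,\qquad b_s=H_s+v .$$
The *Schur algebroid* has morphism spaces $\mathcal H^{I,J}=b_I\mathcal H\cap\mathcal Hb_J$, with basis $\{H_p\}$, and composition $h*_Jh'=hh'/\pi_J$.

### 1.2. The theorem

**Theorem** (Williamson [Wi]; Soergel [So] for $I=J=\emptyset$).

**(a)** For $M\in\mathcal B^{I,J}$ there are finite decompositions
$$\Gamma_{\le p}M/\Gamma_{<p}M\cong\bigoplus_n\nabla_p[-n]^{\oplus a_{p,n}},\qquad \Gamma_{\ge p}M/\Gamma_{>p}M\cong\bigoplus_n\Delta_p[n]^{\oplus d_{p,n}} .$$
They define elements $\operatorname{ch}M=\sum a_{p,n}v^nH_p$ and $\operatorname{ch}_\Delta M=\sum d_{p,n}v^nH_p$ of $\mathcal H^{I,J}$.

**(b)** For each $p$ there is an indecomposable $B_p\in\mathcal B^{I,J}$ with support exactly $\bigcup_{q\le p}\mathrm{Gr}_q$ and with
$$\operatorname{ch}B_p\in H_p+\sum_{q<p}\mathbb N[v^{\pm1}]H_q .$$
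Every indecomposable object is isomorphic to $B_p[n]$ for a unique pair $(p,n)$.

**(c)** We have $\operatorname{ch}_\Delta M=\overline{\operatorname{ch}M}=\operatorname{ch}DM$ and $DB_p\cong B_p$. Thus the $\operatorname{ch}B_p$ form a self-dual basis of $\mathcal H^{I,J}$.

**(d)** For $M\in\mathcal B^{I,J}$ and $M'\in\mathcal B^{J,L}$,
$$\operatorname{ch}(M\otimes_{R^J}M')=\operatorname{ch}M*_J\operatorname{ch}M',$$
and likewise for $\operatorname{ch}_\Delta$. Hence the split Grothendieck group of the 2-category of singular Soergel bimodules is isomorphic to the Schur algebroid.

**(e)** We have $R\otimes_{R^I}B_p\otimes_{R^J}R[\ell_J]\cong B_{p_+}$ in $\mathcal B^{\emptyset,\emptyset}$, and $\operatorname{ch}B_p=\operatorname{ch}B_{p_+}$. So $\operatorname{ch}B_p$ is a Kazhdan–Lusztig basis element whenever $\operatorname{ch}B_{p_+}$ is.

**(f)** For $M,M'\in\mathcal B^{I,J}$, the $R^I$-module $\operatorname{Hom}(M,M')$ is free of graded rank $P_J^{-1}\langle\overline{\operatorname{ch}M},\operatorname{ch}M'\rangle$. Here $\langle\,,\rangle$ is the bilinear form with $\langle H_x,H_y\rangle=\delta_{x,y}$.

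Parts (a)–(e) contain the three theorems in the introduction of [Wi]. The original product formula is off by a power of $v$, so we use the normalisation of the "more comprehensive fix" in Williamson's erratum. Our $\operatorname{ch}$ and $\operatorname{ch}_\Delta$ are his $\widetilde{\operatorname{ch}}_\nabla$ and $\widetilde{\operatorname{ch}}_\Delta$.

### 1.3. Previous proofs

Williamson's proof follows Soergel's strategy. It uses:

- equivariant Schubert calculus on double cosets, to describe induced standard bimodules;
- $\operatorname{Ext}^1$ computations and the "hin-und-her" lemma, to show that translation preserves standard filtrations;
- decompositions of localised Soergel bimodules, to obtain a Hom formula and from it the classification;
- reduced translation sequences, to construct $B_p$.

Abe [Ab2] gave a different proof, valid for more general realizations. He reduces to the ordinary case by restriction and its adjoint. This uses Schubert calculus and his theory of the ordinary case [Ab1], which rests on light leaves. For the ordinary case there is also Fiebig's approach [Fi], through sheaves on moment graphs. The basis theorem for singular light leaves [EKLP] takes Williamson's Hom formula as an input.

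### 1.4. What is new

The statement is known; the contribution is the proof. It treats the ordinary and singular cases together. It uses no Ext groups, reordering of filtrations, Schubert bases, induced standard bimodules, translation sequences, light leaves or dihedral computations. The Hom formula comes last and is not used.

The main step is the exact sequence of Lemma 2, which holds for *every* lower or upper set in the Bruhat order. Freeness, characters and lifting of morphisms follow from it by short inductions. Its proof rests on an interpolation lemma (Lemma 1). A second application of that lemma gives the singular standard filtrations.

Several ideas are borrowed. The congruences in Lemma 1 define the structure algebra of a moment graph, and Fiebig [Fi] showed, using Soergel's Ext computation, that this algebra acts on bimodules with a standard filtration. Obtaining projectivity from self-adjoint translation functors is also in [Fi]. Fiebig and Lanini [FL] compare a set $A$ with $A\cap As$ and $A\cup As$ in their work on wall crossing. The reduction by restriction and the Galois argument in Proposition 7 follow [Ab2]. The invariant tuples in that proposition occur in [Wi], and the closing argument of §5 is that of [So, Wi].

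No result about Soergel bimodules is quoted. We use only the standard facts below and elementary Galois theory.

## 2. Standard facts

### Coxeter groups

A *lower* (respectively *upper*) set is a subset closed downwards (respectively upwards) in the Bruhat order. For $t\in T$, the elements $x$ and $tx$ are comparable. We use the strong exchange and subword properties [BB, Theorems 1.4.3 and 2.2.2], and the following.

**(C1)** For $s\in S$, the maps $x\mapsto\min(x,xs)$ and $x\mapsto\max(x,xs)$ preserve the order. This is the lifting property [BB, Proposition 2.2.7]. The preimages of $A$ under these maps are $A\cup As$ and $A\cap As$. So both sets are lower if $A$ is lower, and upper if $A$ is upper.

**(C2)** Iterating (C1) on both sides shows that $x\mapsto(W_IxW_J)_\pm$ preserves the order. Hence $\{x:x\le p_+\}=\bigcup_{q\le p}q$, and the union of a lower (upper) set of double cosets is a lower (upper) subset of $W$. We identify a set of double cosets with its union.

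**(C3)** (Kilmoyer, Howlett; see [Ca, §2.7] and [EK, §2].) We have $W_I\cap p_-W_Jp_-^{-1}=W_K$. Each element of $p$ is uniquely $up_-w$, with $w\in W_J$ and with $u\in W_I$ shortest in $uW_K$. The lengths of the three factors add.

### Commutative algebra

Finitely generated graded bimodules satisfy the Krull–Schmidt theorem. A degree $0$ endomorphism of an indecomposable one is nilpotent or invertible. Graded summands of free modules of finite rank are free.

**(A)** If $K\subset I$, a finitely generated graded $R^K$-module that is free over $R^I$ is free over $R^K$.

Indeed, $R^I$ and $R^K$ are regular, because by (F) they have the faithfully flat regular extension $R$ [Ma, Theorem 23.7]. If the module is nonzero, it has depth $\dim V$ over $R^I$, hence over the finite extension $R^K$. Now apply the Auslander–Buchsbaum formula [Ma, Theorem 19.1].

In particular, $\operatorname{Hom}_{R^I}(R,R^I)$ is free over $R$. Its graded rank is $\overline{P_I}/P_I=v^{-2\ell_I}$, so
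$$\operatorname{Hom}_{R^I}(R,R^I)\cong R[2\ell_I]\quad\text{as $R$-modules}. \tag{2}$$

### The Hecke algebra

The elements $b_I$ and $\pi_I$ are bar-invariant, and $b_I^2=\pi_Ib_I$. The difference $\overline{H_x}-H_x$ involves only $H_y$ with $y<x$. If $x<xs$, then
$$H_xb_s=vH_x+H_{xs},\qquad H_{xs}b_s=H_x+v^{-1}H_{xs}. \tag{3}$$

For $A\subset W$ define
$$\varepsilon_A\Big(\sum_x h_xH_x\Big)=\sum_{x\in A}v^{-\ell(x)}h_x .$$
Then $\varepsilon=\varepsilon_W$ is the algebra homomorphism $H_s\mapsto v^{-1}$, and $\varepsilon(b_I)=\pi_I$. For a lower set $A$,
$$\varepsilon_A(hb_s)=v^{-1}\varepsilon_{A\cap As}(h)+v\,\varepsilon_{A\cup As}(h). \tag{4}$$
To check this, apply (3) to each pair $x<xs$, which meets $A$ in $\emptyset$, $\{x\}$ or $\{x,xs\}$. For an upper set, (4) holds with the coefficients $v^{-1}$ and $v$ exchanged.

For a double coset $p$ we have
$$\varepsilon_p(b_Ihb_J)=\pi_I\pi_J\,\varepsilon_p(h),\qquad \varepsilon(H_p)=v^{-\ell(p_-)}\pi_I\pi_J/\pi_K . \tag{5}$$
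The first identity holds because $h\mapsto b_Ihb_J$ preserves the span of each double coset. For the second, (C3) gives $\sum_{x\in p}v^{2\ell(x)}=v^{2\ell(p_-)}P_IP_J/P_K$, and comparing top degrees gives
$$\ell(p_+)-\ell(p_-)=\ell_I+\ell_J-\ell_K. \tag{6}$$

## 3. One exact sequence

In this section bimodules are $R$-bimodules. Freeness and rank refer to the left action.

Call a bimodule $N$ a *lattice* if it is finitely generated and torsion-free on the left, and
$$Q\otimes_RN=\bigoplus_{x\in W}N_x,\qquad N_x=\{n: nf=x(f)n\text{ for all }f\in R\}.$$
Write $n_x$ for the components of $n$. Put $\operatorname{supp}n=\{x:n_x\ne0\}$ and $\operatorname{supp}N=\{x:N_x\neq0\}$; both sets are finite. The geometric support of $n$ is the union of the $\mathrm{Gr}_x$ with $n_x\neq0$. Therefore
$$\Gamma_AN=N\cap\bigoplus_{x\in A}N_x .$$
For $A'\subset A$, the quotient $\Gamma_AN/\Gamma_{A'}N$ is a lattice with components $N_x$, $x\in A\setminus A'$.

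Let $X=\operatorname{supp}N$. A tuple $z=(z_x)\in Q^X$ acts on $Q\otimes_RN$ by $(n_x)\mapsto(z_xn_x)$. Right multiplication by $f\in R$ is the tuple $\hat f=(x(f))_x$.

The projection onto $N_x$ is a product of operators $(\hat f-y(f))/(x(f)-y(f))$ with suitable $f\in V^*$, one for each $y\in X\setminus\{x\}$. It is thus homogeneous of degree $0$. So $\Gamma_AN$ is graded, and a tuple of polynomials of degree $d$ acts with degree $d$.

**Lemma 1 (interpolation).** *Let $N$ be a free lattice with support $X$. Suppose that $z\in R^X$ satisfies*
$$z_x\equiv z_{tx}\pmod{\alpha_t}\qquad\text{whenever }t\in T\text{ and }x,tx\in X .$$
*Then $zN\subset N$.*

*Proof.* As $N$ is free, it is the intersection of its localisations at the height one primes $\mathfrak p$ of $R$. Fix $\mathfrak p$. It suffices to show that $z$ lies in the $R_{\mathfrak p}$-subalgebra $Z\subset R_{\mathfrak p}^X$ generated by the $\hat f$, because $Z$ preserves $R_{\mathfrak p}\otimes_RN$.

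Let $G$ be the group of all $w\in W$ with $w(f)\equiv f\pmod{\mathfrak p}$ for every $f\in R$. If $1\ne w\in G$, then $0\neq(w-1)V^*\subset\mathfrak p\cap V^*$. The last space has dimension at most one, so $w$ is a reflection $t$ and $\mathfrak p=(\alpha_t)$. A product of two reflections is never a reflection, so $|G|\le2$.

Fix $x\in X$. For each $y\in X\setminus Gx$ choose $f_y\in R$ with $x(f_y)-y(f_y)\notin\mathfrak p$. Then
$$e=\prod_{y\in X\setminus Gx}\frac{\hat f_y-y(f_y)}{x(f_y)-y(f_y)}\in Z$$
equals $1$ at $x$ and vanishes outside $Gx$. If $X\cap Gx=\{x\}$, then $z_xe$ agrees with $z$ on $X\cap Gx$.

Otherwise $X\cap Gx=\{x,tx\}$, with $\mathfrak p=(\alpha_t)$ and $e_{tx}\equiv1\pmod{\alpha_t}$. Take $f=x^{-1}(\alpha_t)$. The element $g=(\alpha_t-\hat f)/2\in Z$ has $g_x=0$ and $g_{tx}=\alpha_t$. By hypothesis $c=(z_{tx}/e_{tx}-z_x)/\alpha_t$ lies in $R_{\mathfrak p}$. Then $e(z_x+cg)\in Z$ agrees with $z$ at $x$ and $tx$, and vanishes elsewhere.

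Summing over the cosets $Gx$ that meet $X$ gives $z\in Z$. ∎

Fix $s\in S$, write $\alpha=\alpha_s$, and put $\theta_sN=N\otimes_{R^s}R[1]$. Since $R=R^s\oplus R^s\alpha$, each element of $\theta_sN$ is uniquely $a\otimes1+b\otimes\alpha$ with $a,b\in N$. The map $n\otimes f\mapsto(nf,\,n\,s(f))$ sends this element to $(a+b\alpha,\,a-b\alpha)$.

If $N$ is a lattice, this map identifies $Q\otimes_R\theta_sN$ with two copies of $Q\otimes_RN$, the right action on the second being twisted by $s$. So $\theta_sN$ is a lattice with $(\theta_sN)_x=N_x\oplus N_{xs}$, and
$$a\otimes1+b\otimes\alpha\in\Gamma_A\theta_sN\iff a+b\alpha\in\Gamma_AN\ \text{ and }\ a-b\alpha\in\Gamma_{As}N. \tag{7}$$

**Lemma 2.** *Let $N$ be a lattice and $A$ a lower or upper set. The maps $a\mapsto a\otimes1$ and $a\otimes1+b\otimes\alpha\mapsto b$ give a sequence of left $R$-modules, natural in $N$,*
$$0\to\Gamma_{A\cap As}N[1]\to\Gamma_A\theta_sN\to\Gamma_{A\cup As}N[-1]\to0 . \tag{8}$$
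*It is always left exact. It is exact if $\Gamma_{A\cup As}N/\Gamma_{A\cap As}N$ is free.*

*Proof.* Since $b$ and $2b\alpha$ have the same support, (7) shows that the maps are defined and that the sequence is left exact. For surjectivity, put
$$z_x=x(\alpha)\quad(x\in A\setminus As),\qquad z_x=-x(\alpha)\quad(x\in As\setminus A).$$
We check the congruences of Lemma 1. They are clear when $x$ and $tx$ lie in the same one of these two sets.

Suppose that $x\in A\setminus As$ and $y=tx\in As\setminus A$. We claim that $y=xs$. Replacing $A$ by its complement exchanges the two sets, so we may assume that $A$ is lower. Now $x,ys\in A$ and $xs,y\notin A$. Since elements differing by a reflection are comparable,
$$x<xs,\qquad ys<y,\qquad x<y,\qquad ys<xs .$$
Applying $w\mapsto\min(w,ws)$ to the last two inequalities gives $x\le ys$ and $ys\le x$. This proves the claim, and so $z_y=-xs(\alpha)=z_x$.

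By Lemma 1, $z$ preserves $\Gamma_{A\cup As}N/\Gamma_{A\cap As}N$. Given $b\in\Gamma_{A\cup As}N$, choose $a\in\Gamma_{A\cup As}N$ whose class is $z$ times the class of $b$. Then $a+b\alpha$ vanishes on $As\setminus A$, and $a-b\alpha$ vanishes on $A\setminus As$. By (7), $a\otimes1+b\otimes\alpha$ is the required preimage of $b$. ∎

For a word $\underline w=(s_1,\dots,s_n)$ in $S$, put
$$\mathrm{BS}(\underline w)=\theta_{s_n}\cdots\theta_{s_1}R,\qquad b_{\underline w}=b_{s_1}\cdots b_{s_n}.$$
Let $\mathcal S$ be the category of summands of finite sums of shifts of these *Bott–Samelson bimodules*. It consists of lattices and is closed under $\otimes_R$.

**Proposition 3.** *Let $N=\mathrm{BS}(\underline w)$.*

1. *If $A'\subset A$ are both lower or both upper, then $\Gamma_AN/\Gamma_{A'}N$ is free.*
2. *The graded rank of $\Gamma_AN$ is $\varepsilon_A(b_{\underline w})$ if $A$ is lower, and $\overline{\varepsilon_A(b_{\underline w})}$ if $A$ is upper.*
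3. *If $A$ and $C$ are lower, then $\Gamma_AN+\Gamma_CN=\Gamma_{A\cup C}N$.*

*Proof.* Parts 1 and 2 hold for $N=R$. If they hold for $N$, then (8) is exact for every lower or upper set, by (C1). Dividing the sequence for $A$ by the sequence for $A'$ exhibits $\Gamma_A\theta_sN/\Gamma_{A'}\theta_sN$ as an extension of two free modules. Comparing (8) with (4) gives part 2 for $\theta_sN$.

In part 3, the left side is contained in the right. The two sides have the same Hilbert series, because $\Gamma_AN\cap\Gamma_CN=\Gamma_{A\cap C}N$ and $\varepsilon_A+\varepsilon_C-\varepsilon_{A\cap C}=\varepsilon_{A\cup C}$. ∎

By (2) for $I=\{s\}$, there is a natural isomorphism
$$\theta_sN\cong\operatorname{Hom}_{R^s}(R,N)[-1],$$
where $R^s$ acts on $N$ from the right. Tensor–Hom adjunction therefore gives natural isomorphisms
$$\operatorname{Hom}(\theta_sB,N)\cong\operatorname{Hom}(B,\theta_sN),\qquad D\theta_sN\cong\theta_sDN. \tag{9}$$

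**Proposition 4 (lifting).** *Let $B\in\mathcal S$, let $N$ be a Bott–Samelson bimodule, and let $C$ be a lower set. Then $\operatorname{Hom}(B,N)\to\operatorname{Hom}(B,N/\Gamma_CN)$ is surjective.*

*Proof.* Call a degree $0$ map of lattices $\varphi:N\to N'$ a *cover* if $N$ is Bott–Samelson and $\Gamma_A\varphi$ is surjective for all lower sets $A$. The map $N\to N/\Gamma_CN$ is a cover, by Proposition 3(3) and the equality $\Gamma_A(N/\Gamma_CN)=\Gamma_{A\cup C}N/\Gamma_CN$.

If $\varphi$ is a cover, so is $\theta_s\varphi$. Indeed, $\varphi$ maps the exact sequence (8) for $N$ to the left exact sequence (8) for $N'$. It is surjective on the two outer terms, hence on the middle term.

We show that $\operatorname{Hom}(B,\varphi)$ is surjective for every cover $\varphi$. For $B=R$ this holds because $\operatorname{Hom}(R,-)=\Gamma_{\{1\}}$ on lattices, and $\{1\}$ is a lower set. The property passes from $B$ to $\theta_sB$ by (9) and the previous paragraph. It also passes to shifts, sums and summands. ∎

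## 4. Singular bimodules

Fix $I$ and $J$. Let $\operatorname{Res}$ denote restriction from $R$-bimodules to $(R^I,R^J)$-bimodules. Its left adjoint is $\operatorname{Ind}M=R\otimes_{R^I}M\otimes_{R^J}R$. Put
$$C_I=R\otimes_{R^I}R,\qquad E(\underline w)=\operatorname{Res}\mathrm{BS}(\underline w)[\ell_I].$$

**Lemma 5.** *If $\underline w=(s_1,\dots,s_n)$ is a reduced word for $w_I$, then $C_I$ is a summand of $\mathrm{BS}(\underline w)[-n]$.*

*Proof.* Let $\partial_s=\alpha_s^{-1}(1-s)\in\operatorname{End}_{R^s}(R)$ be the Demazure operator. Consider the degree $0$ bimodule maps
$$C_I\longrightarrow R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_n}}R\longrightarrow\operatorname{End}_{R^I}(R)[-2n]$$
given by
$$f\otimes g\mapsto f\otimes1\otimes\cdots\otimes1\otimes g,\qquad f_0\otimes\cdots\otimes f_n\mapsto f_0\partial_{s_1}f_1\cdots\partial_{s_n}f_n .$$
By (F) and (2), the last module is $R\otimes_{R^I}\operatorname{Hom}_{R^I}(R,R^I)[-2n]\cong C_I$. The bimodule $C_I$ is generated by its one-dimensional degree $0$ part, so the composite is a scalar.

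This scalar is nonzero because $\partial_{s_1}\cdots\partial_{s_n}\ne0$. To see this, expand the operator as $\sum_x q_xx$ with $q_x\in Q$. Exactly one term contributes to $q_{w_I}$, so $q_{w_I}\ne0$. Distinct automorphisms of $Q$ are linearly independent over $Q$. ∎

**Corollary 6.**

1. *$\mathcal B^{I,J}$ consists of the summands of finite sums of shifts of the $E(\underline w)$. In particular, $\mathcal B^{\emptyset,\emptyset}=\mathcal S$.*
2. *$\operatorname{Ind}$ maps $\mathcal B^{I,J}$ to $\mathcal S$.*

*Proof.* Each $E(\underline w)$ is a shift of a bimodule (1). Conversely, $R^{I_i}$ is a summand of the $R^{I_i}$-module $R$, by (F). Replacing each factor $R^{I_i}$ by $R$ shows that (1) is a summand of $\operatorname{Res}(C_{J_1}\otimes_R\cdots\otimes_RC_{J_{n-1}})$. Lemma 5 now gives part 1. Part 2 follows from $\operatorname{Ind}\operatorname{Res}N=C_I\otimes_RN\otimes_RC_J$. ∎

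The varieties $\mathrm{Gr}_p$ are irreducible of dimension $\dim V$. They are distinct, since the preimage of $\mathrm{Gr}_p$ in $V\times V$ is $\bigcup_{x\in p}\mathrm{Gr}_x$. If $n$ is an element of a lattice $N$, its support in $\operatorname{Res}N$ is the image of its support in $V\times V$. This is the union of the $\mathrm{Gr}_p$ for which $p$ meets $\operatorname{supp}n$. Hence, for any set $A$ of double cosets,
$$\Gamma_A\operatorname{Res}N=\operatorname{Res}\Gamma_AN. \tag{10}$$
It also follows that the support of any $M\in\mathcal B^{I,J}$ is a finite union of varieties $\mathrm{Gr}_p$. We regard it as a set of double cosets.

**Proposition 7.** *Let $M\in\mathcal B^{I,J}$. Let $A'\subset A$ be sets of double cosets, both lower or both upper, with $A\setminus A'=\{p\}$. Then $\Gamma_AM/\Gamma_{A'}M$ is a finite sum of shifts of $R_p$.*

*Proof.* Write $d=p_-$. By Galois theory and (C3), the subfield of $Q$ generated by $R^I$ and $d(R^J)$ is $Q^{W_I\cap dW_Jd^{-1}}=Q^{W_K}$. So $R_p$ is torsion-free of rank one over the image of $R^I\otimes R^J$ in $R^K$, and is therefore indecomposable. By Krull–Schmidt and Corollary 6, we may assume that $M=\operatorname{Res}N$ with $N$ Bott–Samelson.

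By (10) and Proposition 3, our subquotient is the restriction of a free lattice $F$ supported in $p$. For $r\in R^K$ define a tuple on $p$ by
$$z(r)_{udw}=u(r)\qquad(u\in W_I,\ w\in W_J).$$
It is well defined by (C3). To apply Lemma 1, it is enough to show:
$$\text{if }t\in T\text{ and }x,tx\in p,\text{ then }t\in W_I\text{ or }tx\in xW_J .$$
Indeed, in the first case $z(r)_{tx}=t(z(r)_x)$, and in the second case $z(r)_{tx}=z(r)_x$.

Translating by $W_I\times W_J$ and conjugating $t$, we may assume that $x=d$. Write $td=udw$ with lengths adding, and concatenate reduced words for $u$, $d$ and $w$. By strong exchange, deleting one letter gives $d$. This letter cannot belong to $d$, since $d$ is shortest in $p$. If it belongs to $u$, then $t\in W_I$. If it belongs to $w$, then $td\in dW_J$.

Thus $r\mapsto z(r)$ makes $F$ a graded $R^K$-module. For $f\in R^I$, the tuple $z(f)$ is left multiplication by $f$. For $g\in R^J$, the tuple $z(d(g))=\hat g$ is right multiplication by $g$. Finally, $F$ is free of finite rank over $R$, hence over $R^I$, hence over $R^K$ by (A). An $R^K$-basis gives the required decomposition. ∎

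This proves part (a) of the theorem.

## 5. Classification: proof of (b)

Let $M,M'\in\mathcal B^{I,J}$ and let $A$ be a lower set of double cosets. Then
$$\operatorname{Hom}(M,M')\to\operatorname{Hom}(M,M'/\Gamma_AM')\quad\text{is surjective.} \tag{11}$$
Indeed, we may assume that $M'=\operatorname{Res}N$ with $N$ Bott–Samelson. By (10) and adjunction, the claim is then Proposition 4 for $B=\operatorname{Ind}M$, which lies in $\mathcal S$ by Corollary 6.

**Existence.** Let $\underline w$ be a reduced word for $p_+$. Recall that $(\theta_sN)_x=N_x\oplus N_{xs}$, and that $a\otimes1$ corresponds to $(a,a)$. By the subword property, both $\mathrm{BS}(\underline w)$ and its element $1\otimes\cdots\otimes1$ have support $\{x:x\le p_+\}$.

This element spans the lowest degree part of $E(\underline w)$. So in a decomposition of $E(\underline w)$ into indecomposables, it lies in one summand, which we call $B_p$. By (C2), the support of $B_p$ is exactly $\{q:q\le p\}$.

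**Uniqueness.** Let $M\in\mathcal B^{I,J}$ be indecomposable, and let $p$ be maximal in its support. The set $A=\{q:q\not\ge p\}$ is lower, as is $A\cup\{p\}$. By Proposition 7, both
$$M/\Gamma_AM\qquad\text{and}\qquad B_p/\Gamma_AB_p=\Gamma_{\le p}B_p/\Gamma_{<p}B_p$$
are nonzero sums of shifts of $R_p$. After shifting $M$, we can therefore choose degree $0$ maps
$$B_p/\Gamma_AB_p\xrightarrow{\ f\ }M/\Gamma_AM\xrightarrow{\ g\ }B_p/\Gamma_AB_p$$
such that $gf$ is the projection onto a single summand $R_p[n]$.

By (11), these maps are induced by degree $0$ maps $\tilde f:B_p\to M$ and $\tilde g:M\to B_p$. The endomorphism $\tilde g\tilde f$ is not nilpotent, so it is invertible. Thus $B_p$ is a summand of $M$, and $M\cong B_p$.

It follows also that $gf$ is invertible. Taking $M=B_p$, we see that $\Gamma_{\le p}B_p/\Gamma_{<p}B_p$ is a single shift of $R_p$. Shift $B_p$ so that this quotient is $\nabla_p$. Then $\operatorname{ch}B_p$ has the form stated in (b). The $B_p[n]$ have distinct characters, so they are pairwise non-isomorphic. This proves (b). ∎

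Consequently $\operatorname{ch}$ is an isomorphism from the split Grothendieck group of $\mathcal B^{I,J}$ onto $\mathcal H^{I,J}$, with $v$ acting as $[-1]$.

## 6. Characters: proof of (c)–(f)

If $\underline w$ is a reduced word for $p_+$, then $E(\underline w)$ is a sum of shifts of the $B_q$ with $q\le p$, and $B_p$ occurs. By triangularity, the classes of the $E(\underline w)$ span the Grothendieck group after extending scalars to $\mathbb Q(v)$. This gives a principle that we use repeatedly.

**(∗)** *Two $\mathbb Z[v^{\pm1}]$-linear maps, or two antilinear maps, from the Grothendieck group to a torsion-free module are equal if they agree on all $E(\underline w)$.*

We first compute the characters of $E(\underline w)$. By (F), $R^K$ is free over $R^I$ of graded rank $P_I/P_K$. So (5) and (6) give
$$\pi_J\operatorname{grk}_{R^I}\nabla_p=\varepsilon(H_p),\qquad \pi_J\operatorname{grk}_{R^I}\Delta_p=\overline{\varepsilon(H_p)}.$$
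Hence, for every $M\in\mathcal B^{I,J}$,
$$\varepsilon_p(\operatorname{ch}M)=\pi_J\operatorname{grk}_{R^I}(\Gamma_{\le p}M/\Gamma_{<p}M),\qquad
\overline{\varepsilon_p(\operatorname{ch}_\Delta M)}=\pi_J\operatorname{grk}_{R^I}(\Gamma_{\ge p}M/\Gamma_{>p}M).$$
For $M=E(\underline w)$, Proposition 3(2) and (10) show that the two ranks are $\pi_I\varepsilon_p(b_{\underline w})$ and $\pi_I\overline{\varepsilon_p(b_{\underline w})}$. An element of $\mathcal H^{I,J}$ is determined by its images under the $\varepsilon_p$. So (5) yields
$$\operatorname{ch}E(\underline w)=\operatorname{ch}_\Delta E(\underline w)=b_I\,b_{\underline w}\,b_J. \tag{12}$$

**Proof of (c).** The element (12) is bar-invariant. By (∗), $\operatorname{ch}_\Delta M=\overline{\operatorname{ch}M}$ for all $M$.

By (9), $D\,\mathrm{BS}(\underline w)\cong\mathrm{BS}(\underline w)$. By (2),
$$D\operatorname{Res}N\cong\operatorname{Res}\operatorname{Hom}_R\big(N,\operatorname{Hom}_{R^I}(R,R^I)\big)\cong(\operatorname{Res}DN)[2\ell_I].$$
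Thus $DE(\underline w)\cong E(\underline w)$. So $D$ preserves $\mathcal B^{I,J}$, and $\operatorname{ch}DM=\overline{\operatorname{ch}M}$ by (∗).

Objects of $\mathcal B^{I,J}$ are free over $R^I$, so $D^2\cong\mathrm{id}$. Hence $DB_p$ is indecomposable, say $DB_p\cong B_q[n]$. The top terms of their characters in the standard basis of $\mathcal H$ are $H_{p_+}$ and $v^{-n}H_{q_+}$. So $q=p$ and $n=0$. ∎

**Proof of (d).** First consider $\mathcal S$. We have $\operatorname{ch}\mathrm{BS}(\underline w)=b_{\underline w}$, and tensor product of Bott–Samelson bimodules corresponds to concatenation of words. Applying (∗) in each variable shows that $\operatorname{ch}$ is multiplicative on $\mathcal S$. By Proposition 3(2) and (∗), we also have $\varepsilon(\operatorname{ch}N)=\operatorname{grk}_RN$ for $N\in\mathcal S$.

Next let $h=\operatorname{ch}C_I$. By Lemma 5, $h$ involves only $H_x$ with $x\in W_I$. For $s\in I$, the decomposition $R=R^s\oplus R^s\alpha_s$ gives $\theta_sC_I\cong C_I[1]\oplus C_I[-1]$, so $hb_s=(v+v^{-1})h$. By (3), the coefficients of $h$ satisfy $h_x=vh_{xs}$ whenever $s\in I$ and $x<xs$. Thus $h$ is a multiple of $b_I$. Since $\varepsilon(h)=P_I$, we obtain $\operatorname{ch}C_I=v^{\ell_I}b_I$.

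Now $\operatorname{Ind}E(\underline w)=C_I\otimes_R\mathrm{BS}(\underline w)\otimes_RC_J[\ell_I]$ has character $v^{\ell_J}b_Ib_{\underline w}b_J$. By (12) and (∗),
$$\operatorname{ch}\operatorname{Ind}M=v^{\ell_J}\operatorname{ch}M\qquad(M\in\mathcal B^{I,J}). \tag{13}$$

Finally, let $M'\in\mathcal B^{J,L}$. Applying (F) to the middle factor $R$ gives
$$\operatorname{Ind}M\otimes_R\operatorname{Ind}M'\cong\bigoplus_{w\in W_J}\operatorname{Ind}(M\otimes_{R^J}M')[-2\ell(w)].$$
Taking characters in $\mathcal S$ and using (13), we get
$$v^{\ell_J+\ell_L}\operatorname{ch}M\operatorname{ch}M'=P_J\,v^{\ell_L}\operatorname{ch}(M\otimes_{R^J}M').$$
This is the product formula. Applying the bar involution gives it for $\operatorname{ch}_\Delta$. The identity bimodule $R^I=\nabla_{W_I}\in\mathcal B^{I,I}$ has character $b_I$, the identity of $\mathcal H^{I,I}$. Together with §5, this proves (d). ∎

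**Proof of (e).** By (13), the object $N=\operatorname{Ind}B_p[\ell_J]$ of $\mathcal S$ has character $\operatorname{ch}B_p$, whose top term is $H_{p_+}$. By (b) and the positivity of characters, $N\cong B_{p_+}\oplus Y$ for some $Y\in\mathcal S$.

The dimension of $N_x$ over $Q$ is the coefficient of $H_x$ in $\operatorname{ch}N$, evaluated at $v=1$. For $x\in p$ it equals $1$. The support of $B_{p_+}$ contains all of $p$, so $Y_x=0$ for $x\in p$. Thus $p$ is not in the support of $\operatorname{Res}Y$.

On the other hand, $\operatorname{Res}Y$ is a summand of $\operatorname{Res}N$, which by (F) is a sum of shifts of $B_p$. By Krull–Schmidt, $Y=0$. ∎

**Proof of (f).** By (3) and its left analogue, multiplication by $H_s$ on either side is self-adjoint for $\langle\,,\rangle$. So multiplication by $H_x$ is adjoint to multiplication by $H_{x^{-1}}$, and multiplication by $b_I$ is self-adjoint.

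Let $\underline u^{\,r}$ denote the reverse of a word $\underline u$. By (9),
$$\operatorname{Hom}(\mathrm{BS}(\underline u),\mathrm{BS}(\underline w))\cong\Gamma_{\{1\}}\mathrm{BS}(\underline w\,\underline u^{\,r}).$$
By Proposition 3, this is free of graded rank $\langle1,b_{\underline w}b_{\underline u^r}\rangle=\langle b_{\underline u},b_{\underline w}\rangle$. Passing to summands and using (∗) in each variable proves (f) for $\mathcal S$.

In general, $\operatorname{Hom}(M,E(\underline w))\cong\operatorname{Hom}(\operatorname{Ind}M,\mathrm{BS}(\underline w))[\ell_I]$. By the case just proved and (13), this is free over $R^I$ of graded rank
$$\pi_Iv^{-\ell_J}\langle\overline{\operatorname{ch}M},b_{\underline w}\rangle=P_J^{-1}\langle\overline{\operatorname{ch}M},b_Ib_{\underline w}b_J\rangle .$$
Here we used $b_Ihb_J=\pi_I\pi_Jh$ for $h\in\mathcal H^{I,J}$. Freeness passes to summands, and (12) and (∗) give the rank for all $M'$. ∎
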